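# Convergence of observational entropy in interacting quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observational entropy, coarse-grained in local particle numbers and local energies, is expected to rise to the equilibrium thermodynamic entropy in an isolated, weakly interacting system. We prove this for fermions on a periodic lattice of side $L$, in any dimension, with an arbitrary short-range, particle-conserving interaction of strength $\lambda=o(1/L)$. The convergence holds for every initial state, at most times in every window of length $T\gg L$, with no assumption on the spectrum or the eigenstates. Both scales are optimal. At fixed $\lambda$, the same bound shows that the entropy hardly depends on the size of the cells below the length $1/\lambda$. For the energy coarse-graining of translation-invariant chains we reach two-body couplings $o(L^{-1/2})$. For the XXZ chain we reach any prescribed accuracy at a coupling independent of $L$.

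## I. Introduction

Press a hot block of metal against a cold one, insulate the pair, and wait. Any student can say what the entropy will do: it will rise to the equilibrium value fixed by the total energy. Ask for a derivation from the Schrödinger equation, however, and the answer usually contains a hypothesis about eigenstates, a random matrix, or particles that do not interact.

Observational entropy turns this into a definite question. The concept goes back to von Neumann [1] and was developed by Šafránek, Deutsch and Aguirre [2]. In their review, Šafránek, Aguirre, Schindler and Deutsch [3] define an equilibrium entropy $S_{\rm th}$ from the global particle number and energy, and a non-equilibrium entropy from the local ones. For weakly interacting, particle-conserving, non-integrable Hamiltonians they state that

$$
S_{\rm th}^{\text{non-eq.}}\lesssim S_{\rm th},\qquad S_{\rm th}^{\text{non-eq.}}\xrightarrow{t\to\infty}S_{\rm th}. \tag{1}
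$$

The convergence is supported by approximate arguments and simulations [2].

Several parts of this picture have since been made rigorous. Inequalities of second-law type are known [4,5]. Observational entropy is nearly maximal after a random unitary evolution [6]. Under spectral conditions it stays near its value in the time-averaged state [7,8], but identifying that value with $S_{\rm th}$ needs further input. Translation-invariant systems thermalize from typical states of certain uniform, high-temperature ensembles [9].

For macroscopically nonuniform states, the closest results concern free particles. Shiraishi and Tasaki [10] and Tasaki [11] proved that density or energy profiles flatten in free fermion chains. Hara and Koike [12] proved density equilibration for free fermions in every dimension, from every initial state, on the optimal time scale $L$. Interactions have been added as a nonlocal random perturbation [13] and as a local perturbation of the XX chain [14]. In both cases the perturbation is so small, at each system size, that the eigenstates are essentially free ones. Reference [14] names the interacting case as an open problem.

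Our aim is to prove Eq. (1) for interacting systems, and to find how strong the interaction may be. The proof uses no information about eigenstates. We show that the occupation numbers of wave packets obey a kinetic equation as *operators*, with errors that are small in norm, and apply the velocity-averaging method of kinetic theory [15] to that equation.

Section II sets up the model and the entropies. Section III gives the main result, and Sec. IV shows that its conditions are optimal. Section V treats chains at stronger coupling, and Sec. VI summarizes. The proofs are in the Appendices.

## II. Construction

A coarse-graining $\mathcal C=\{P_i\}$ is a complete set of orthogonal projectors. With probabilities $p_i=\mathrm{tr}[P_i\rho]$ and volumes $V_i=\mathrm{tr}P_i$, its observational entropy is

$$
S_{\mathcal C}(\rho)=-\sum_ip_i\ln p_i+\sum_ip_i\ln V_i. \tag{2}
$$

We consider fermions with $g$ flavors $\sigma$ on the torus $\Lambda=\mathbb Z_L^d$, with Hamiltonian

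$$
H=H_0+\Phi,\qquad H_0=-\sum_{x,j,\sigma}\big(c^\dagger_{x+e_j,\sigma}c_{x\sigma}+\text{h.c.}\big),\qquad \Phi=\sum_X\Phi_X. \tag{3}
$$

Each $\Phi_X$ is Hermitian, conserves particle number, and acts on a set $X$ of diameter at most $r$. The *strength* of the interaction is $\lambda=\max_x\sum_{X\ni x}\|\Phi_X\|$. Nothing else is assumed, so Hubbard terms, many-body terms and disorder are all allowed. The letter $C$ denotes constants that depend only on $d$, $g$ and $r$.

Let $\ell$ divide $L$, and cut $\Lambda$ into cubic cells $A$ of side $\ell$. Let $N_A$ be the particle number in $A$, and $H_A$ the sum of all terms of $H$ inside $A$, interactions included. These operators commute. We measure each $N_A$ exactly and each $H_A$ in shells of width $\Delta E=\delta|A|$. This defines

$$
S_\ell\equiv S_{\otimes_A\mathcal C_{N_A},\ \otimes_A\mathcal C_{E_A}}. \tag{4}
$$

For $\ell<L$ this is $S_{\rm th}^{\text{non-eq.}}$ of Ref. [3]. For $\ell=L$ it is $S_{\rm th}$, which is constant in time. We write $S^E_\ell$ when only the energies are measured.

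The shells must be wide enough to absorb the interaction energy and finite-size fluctuations. We assume throughout that

$$
C_0(\lambda+\ell^{-1/2})\le\delta\le1, \tag{5}
$$

where $C_0\ge1$ is a sufficiently large constant.

To compare two scales, group the cells into blocks $B$ of side $R$, where $\ell$ divides $R$ and $R$ divides $L$. Let $\hat u_A=(N_A,H_A)/|A|$, and let $\bar u_B$ be the average of $\hat u_A$ over the cells in $B$. The *inhomogeneity* of a state is

$$
\mathcal D(\rho)=\operatorname{avg}_A\,\mathrm{tr}\big[\rho\,|\hat u_A-\bar u_{B(A)}|^2\big], \tag{6}
$$

where $B(A)$ is the block containing $A$. It refers to the outcomes of a single measurement. A superposition of "hot left" and "hot right" therefore counts as inhomogeneous, even if its mean profile is flat.

Finally, $\rho_t=e^{-iHt}\rho\,e^{iHt}$, and a long overline denotes the average over $t\in[t_0,t_0+T]$.

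## III. Convergence to equilibrium

**Theorem 1.** *Let $\theta=R\lambda+R/T+\sqrt\delta$. For every initial state $\rho$, every $t_0$ and every $T>0$,*

$$
S_\ell(\rho_t)\le S_R(\rho_t)+C\delta^{1/6}L^d\quad\text{for all }t, \tag{7}
$$

$$
\overline{\mathcal D(\rho_t)}\le C\theta^{1/2}, \tag{8}
$$

$$
\overline{\big|S_R(\rho_t)-S_\ell(\rho_t)\big|}\le C\theta^{1/12}L^d. \tag{9}
$$

Take first $R=L$. The first inequality is then the approximate upper bound in Eq. (1), with an explicit error. The second shows that the measured particle and energy densities become uniform. The third gives the convergence:

$$
\sup_{\rho,\,t_0}\ \frac1{L^d}\,\overline{\big|S_{\rm th}-S_{\rm th}^{\text{non-eq.}}\big|}\longrightarrow0
\qquad\text{if}\quad\lambda L\to0,\quad T/L\to\infty,\quad\delta\to0. \tag{10}
$$

By Markov's inequality, the entropies differ by more than $\varepsilon L^d$ during a fraction at most $C\theta^{1/12}/\varepsilon$ of any window. Recurrences rule out a statement about all late times. The number of cells may be fixed or nearly extensive.

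Applying the theorem to a stationary state and letting $T\to\infty$ shows that *every* eigenstate of $H$ has flat profiles when $\lambda L\to0$. This is a macroscopic form of eigenstate thermalization. It covers, for example, the three-dimensional Hubbard model with coupling $1/(L\ln L)$. That coupling exceeds the mean level spacing by a factor exponential in the volume, and $\|\Phi\|$ grows as $L^2/\ln L$.

The mechanism has three steps.

1. In any many-body state, the interaction needs a time of order $1/\lambda$ to change the occupation of a wave packet.
2. During that time, packets with different velocities slide past each other and erase structure on shorter scales.
3. Both facts hold for all states, so the argument can be restarted at any $t_0$, however thoroughly the interaction has scrambled the state by then.

The theorem also has content at fixed coupling, because $L$ does not appear in $\theta$. Reference [3] points out that non-equilibrium entropy depends on the observer's partition. Equation (9) limits this dependence. In an arbitrarily large system, observers using cell sizes $1\ll\ell\le R\ll1/\lambda$ find nearly the same entropy density at most times.

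## IV. Optimality

One might suspect that $\lambda\ll1/L$ is an artifact of the proof, and that any $\lambda\ll1$ would do. This is not so.

**Theorem 2.** *(a) Let $g=2$, let $L$ be even, and let $0<\kappa\le1$. There is a nearest-neighbor interaction with $\lambda\le18\kappa/L$, and an eigenstate $\Psi$ of $H$, such that for every $\ell<L$ and $\delta$ obeying Eq. (5),*

$$
S_{\rm th}(\Psi)-S_\ell(\Psi)\ge\big(\kappa^2/36-C\delta^{1/6}\big)L^d. \tag{11}
$$

*(b) Let $L/\ell$ be even, and start with the half $0\le x_1<L/2$ full and the other half empty. For every $\Phi$ and for $C|t|\le L/2$,*

$$
S_\ell(\rho_t)\le gL^d\,h_2(C|t|/L),\qquad S_{\rm th}\ge\big(g\ln2-C\delta^{1/6}\big)L^d, \tag{12}
$$

*where $h_2$ is the binary entropy.*

Part (a) shows that an arbitrarily small multiple of $1/L$ can preserve an extensive entropy deficit forever. The state is a slowly modulated version of Yang's $\eta$-pairing state [16], made into an exact eigenstate in the manner of Shiraishi and Mori [17]. Part (b) is the familiar ballistic limit on transport (compare [12]). Hence neither $\lambda L\to0$ nor $T/L\to\infty$ can be weakened in Eq. (10).

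## V. Chains at stronger coupling

Going beyond $1/L$ requires some structure in the interaction. Let $d=1$ and

$$
H=H_0+UW+\Phi, \tag{13}
$$

where $W$ is a fixed translation-invariant, finite-range, particle-conserving two-body interaction, and $\Phi$ is as before. Constants may now depend on $W$. The case $g=1$, $W=\sum_xn_xn_{x+1}$ is the XXZ chain in fermionic form. Put

$$
\Gamma=0\ \text{ for the XXZ chain},\qquad\Gamma=U^2\ \text{ otherwise}.
$$

**Theorem 3.** *For every $\varepsilon>0$ there is a $\theta_0>0$, depending only on $\varepsilon,W,g,r$, such that the conditions*

$$
C_0\big(|U|+\lambda+\ell^{-1/2}\big)\le\delta\le\theta_0,\qquad R\,(\Gamma+\lambda+1/T)\le\theta_0 \tag{14}
$$

*imply, for every $\rho$ and $t_0$,*

$$
\overline{\big|S^E_R(\rho_t)-S^E_\ell(\rho_t)\big|}\le\varepsilon L. \tag{15}
$$

*If the momentum-space kernel of $W$ vanishes for pairs of total momentum $\pi$, the same holds with $S$ in place of $S^E$.*

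With $R=L$, Eq. (15) is the convergence of the local-energy entropy to the global-energy entropy, also asserted in Ref. [3]. For a general $W$ it holds when $U=o(L^{-1/2})$. The product $UT$ may then diverge, so the dynamics over one window is no longer a small perturbation of free motion. An example covered by the last sentence of the theorem is $W=\sum_xD_x^\dagger D_x$ with $D_x=c_xc_{x+1}+c_{x+1}c_{x+2}$.

For the XXZ chain, no condition links $U$ to $L$. One may fix a small nonzero $U$ and then take the thermodynamic limit. A chain with one hot and one cold half recovers all but $\varepsilon L$ of its entropy deficit in a time of order $L$, whatever its microscopic state.

## VI. Summary and Discussion

The main results are:

- Non-equilibrium thermodynamic entropy converges to the equilibrium value, from every initial state, for every local particle-conserving interaction of strength $o(1/L)$.
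- This range of couplings and the time scale $L$ are both optimal.
- At fixed weak coupling, the entropy is nearly independent of the cell size for $1\ll\ell\ll1/\lambda$.
- The local-energy entropy of translation-invariant chains converges for two-body couplings $o(L^{-1/2})$. In the XXZ chain it converges to any prescribed accuracy at a coupling independent of $L$.

Table I compares these with the closest earlier theorems.

**Table I.** Proofs of the approach to equilibrium from nonuniform states.

| Result | Interaction | Quantity | Initial states | Time |
|---|---|---|---|---|
| Ref. [11] | none | density or energy profile | all | not estimated |
| Ref. [12] | none | density profile | all | $L$ |
| Ref. [13] | random, nonlocal, infinitesimal | density profile | all | not estimated |
| Ref. [14] | local, infinitesimal | subsystem states | computational basis | not estimated |
| Theorem 1 | any local, $o(1/L)$ | both profiles, $S_\ell$ | all | $L$ |
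| Theorem 3 | two-body, $d=1$, $o(L^{-1/2})$ | $S^E_\ell$ | all | $L$ |
| Theorem 3 | XXZ, small and fixed | $S^E_\ell$, up to $\varepsilon L$ | all | $L$ |

These results concern macroscopic equilibrium. Unlike Ref. [14], they do not show that reduced states of subsystems are thermal. The exponents in Theorem 1 have not been optimized, and for the XXZ chain at fixed $U$ we have not shown that the residual error vanishes.

Global convergence for a non-integrable Hamiltonian at fixed coupling remains open. Theorem 2 shows that a proof must restrict the interaction or the initial state. Lemma 3 below suggests one route: any construction of longer-lived wave-packet occupations extends the range of couplings.

## Appendix A: Entropy and inhomogeneity

Integrals over $k\in[-\pi,\pi]^d$ use the normalized measure, and $\epsilon(k)=-2\sum_j\cos k_j$. For real $a_j$ not all zero, and any $\varphi_j$ and $\omega$,

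$$
\operatorname{meas}\Big\{k:\ \Big|\sum_ja_j\sin(k_j+\varphi_j)-\omega\Big|\le y\max_j|a_j|\Big\}\le C\sqrt y. \tag{A1}
$$

This follows by integrating first over the coordinate with the largest $|a_j|$.

For $u,\beta\in\mathbb R^2$ and $M\ge1$, define

$$
\psi(\beta)=g\int\ln\big(1+e^{-\beta_0-\beta_1\epsilon(k)}\big)dk,\qquad s_M(u)=\min_{|\beta|\le M}\big[\beta\cdot u+\psi(\beta)\big].
$$

The function $s_M$ is a regularized entropy density of the free gas. It is concave and $M$-Lipschitz. Put $\xi=M\sqrt\delta+M^{-1/2}$. The first lemma is a form of the equivalence of ensembles that is uniform down to zero temperature.

**Lemma 1.** *Let $A$ be a cell of side at least $\ell$, let $u$ be a joint eigenvalue of $\hat u_A$, and let $V$ be the volume of the macrostate of $A$ that contains it. Then $\big||A|^{-1}\ln V-s_M(u)\big|\le C\xi$.*

*Proof.* Let $u_0=(\nu,e_0)$ have the particle density of $u$ and the energy density of the midpoint of the shell. Since $|s_M(u)-s_M(u_0)|\le M\delta$, we may work with $u_0$.

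By Eq. (5), $H_A$ differs in norm from the free Hamiltonian on $A$ with periodic boundary conditions by at most $\delta|A|/4$. The eigenstates of the latter are occupation patterns of momentum modes. Let $\mathcal N(a)$ count the patterns with density $\nu$ and energy density within $a$ of $e_0$. Weyl's inequality at fixed particle number gives

$$
\mathcal N(\delta/5)\le V\le\mathcal N(\delta).
$$

In the grand-canonical product measure with parameter $\beta$, a pattern with densities $u'$ has probability $\exp\{-|A|[\beta\cdot u'+\psi_A(\beta)]\}$. Here $\psi_A$ is a Riemann sum for $\psi$, and $|\psi_A-\psi|\le C|\beta|/\ell$. Let $\beta$ be the minimizer in $s_M(u_0)$. Since probabilities sum to one, $|A|^{-1}\ln\mathcal N(\delta)\le s_M(u_0)+CM\delta$. This is the upper bound.

For the lower bound, write $y=\beta_0+\beta_1\epsilon$ and $f=1/(1+e^y)$. There are two cases.

*Case $|\beta|=M$.* Minimality along the radius gives $\beta\cdot u_0\le-\beta\cdot\nabla\psi$. Hence

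$$
s_M(u_0)\le\psi-\beta\cdot\nabla\psi=g\int h_2(f)\,dk\le C\int e^{-|y|/2}dk\le CM^{-1/2}.
$$

In the last step, either $|\beta_1|\le M/(8d)$ and then $|y|\ge M/2$, or Eq. (A1) gives $\operatorname{meas}\{|y|\le a\}\le C\sqrt{a/M}$. The bound follows from $V\ge1$.

*Case $|\beta|<M$.* Now $u_0=-\nabla\psi=g\int(1,\epsilon)f\,dk$. Both $f$ and $\epsilon f$ have variation at most $C$ along each coordinate line, uniformly in $\beta$. So the mean of $u'$ is within $C/\ell$ of $u_0$. Its variance is at most $C/|A|$. By Chebyshev's inequality, $|u'-u_0|\le C\ell^{-1/2}$ with probability at least $1/2$. The number of such patterns is therefore at least

$$
\tfrac12\exp\big\{|A|\big[s_M(u_0)-CM\ell^{-1/2}\big]\big\}.
$$

In each of them, change at most $C\ell^{-1/2}|A|$ occupations to make the density exactly $\nu$. For $C_0$ large, the result is counted by $\mathcal N(\delta/5)$. Each result has at most $\exp[g|A|h_2(C\ell^{-1/2})]\le\exp[C\sqrt\delta\,|A|]$ preimages, which gives the lower bound. ∎

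**Lemma 2.** *For every state,*

$$
-C\delta^{1/6}\le(S_R-S_\ell)/L^d\le C(\delta+\mathcal D)^{1/6}. \tag{A2}
$$

*Proof.* A cell has at most $C|A|/\delta$ macrostates, so the Shannon term in Eq. (2) is at most $C\delta L^d$. Volumes multiply over cells. Lemma 1 thus gives

$$
\big|S_\ell/L^d-\operatorname{avg}_A\langle s_M(\hat u_A)\rangle\big|\le C\xi, \tag{A3}
$$

and likewise for $S_R$ with $\hat u_B=(N_B,H_B)/|B|$.

We next replace $\hat u_B$ by $\bar u_B$. Their first components agree. Their second components need not commute, but differ in norm by at most $C/\ell$. At fixed particle number, concavity lets us write

$$
s_M(\nu,e)=a_0+a_1e-\int|e-y|\,dm(y)
$$

on a bounded interval containing both spectra. Here $|a_1|\le M$, and $m$ is a positive measure on that interval with mass at most $M$.

For Hermitian $X,Y$ of norm at most $C$ we have $X^2\le Y^2+C\|X-Y\|$. Operator monotonicity of the square root gives $|X|\le|Y|+C\|X-Y\|^{1/2}$, and the same with $X$ and $Y$ exchanged. Therefore $\|s_M(\hat u_B)-s_M(\bar u_B)\|\le CM\ell^{-1/2}\le C\xi$.

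The operators $\bar u_B$ and $\hat u_A$ commute, so concavity and the Lipschitz bound give

$$
0\le s_M(\bar u_B)-\operatorname{avg}_{A\subset B}s_M(\hat u_A)\le M\operatorname{avg}_{A\subset B}|\hat u_A-\bar u_B|.
$$

Altogether, $-C\xi\le(S_R-S_\ell)/L^d\le C\xi+M\sqrt{\mathcal D}$. Choose $M=\delta^{-1/3}$ on the left and $M=(\delta+\mathcal D)^{-1/3}$ on the right. If $\delta+\mathcal D>1$, the upper bound is trivial. ∎

Both lemmas also hold for $S^E$, with only the energy component kept in $\mathcal D$. One sets $\beta_0=0$, applies Weyl's inequality on the whole Fock space, and omits the adjustment of the particle number.

## Appendix B: Velocity averaging for operators

The next lemma adapts the averaging method of Ref. [15] to many-body Heisenberg operators. Sources in divergence form were treated classically in Ref. [18], and versions for the one-body Wigner equation appear in Ref. [19].

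**Lemma 3.** *Suppose that operators $b_{x,k}$, $J_{j,x,k}$ and $f_{x,k}$, continuous in $k$, satisfy*

$$
i[H,b_{x,k}]+\sum_j\big(J_{j,x,k}-J_{j,x-e_j,k}\big)=f_{x,k}, \tag{B1}
$$

*with $\|b_{x,k}\|\le g+1$ and*

$$
\|b_{x+e_j,k}-b_{x,k}\|\le\mu,\qquad\|J_{j,x,k}-2\sin k_j\,b_{x,k}\|\le\mu,\qquad\|f_{x,k}\|\le\gamma. \tag{B2}
$$

*Let $\varrho_x=\int\alpha(k)\,b_{x,k}\,dk$ with $|\alpha|\le2d$, and let $\varrho_A,\varrho_B$ be its averages over cells and blocks. With $\|X\|_t^2=\mathrm{tr}[\rho_tX^\dagger X]$,*

$$
\overline{\operatorname{avg}_A\|\varrho_A-\varrho_{B(A)}\|_t^2}\le C\sqrt\zeta,\qquad\zeta=\mu+R\gamma+R/T. \tag{B3}
$$

*Proof.* We may assume $\zeta\le1$. Regard $X(t)=e^{iHt}Xe^{-iHt}\rho^{1/2}$ as a vector with the Hilbert–Schmidt inner product. Its norm is $\|X\|_t\le\|X\|$.

For lattice momenta $q\in(-\pi,\pi]^d$, put $|q|=\max_j|q_j|$ and $\hat X_q=L^{-d}\sum_xe^{-iq\cdot x}X_x(t)$. Parseval's identity reads $\sum_q\|\hat X_q\|^2=\operatorname{avg}_x\|X_x\|_t^2$. By convexity,

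$$
\operatorname{avg}_A\|\varrho_A-\varrho_{B(A)}\|_t^2\le R^{-d}\sum_{|y|<R}\operatorname{avg}_x\|\varrho_{x+y}-\varrho_x\|_t^2\le C\sum_q\min(1,R|q|)\,\|\hat\varrho_q\|^2. \tag{B4}
$$

The first bound in Eq. (B2) shows that modes with $|q|>1$ contribute at most $C\mu^2$. Consider $0<|q|\le1$.

Write $J_{j,x,k}=\sin k_j\,(b_{x,k}+b_{x+e_j,k})+Z_{j,x,k}$, so that $\|Z_{j,x,k}\|\le2\mu$. Equation (B1) becomes

$$
(\partial_t+i\omega_k)\,\hat b_{q,k}=F_{q,k},
$$

where

$$
\omega_k=2\sum_j\sin q_j\sin k_j,\qquad F_{q,k}=\hat f_{q,k}-\sum_j(1-e^{-iq_j})\hat Z_{j,q,k}.
$$

Let $G=\langle\hat b_{q,k},\hat b_{q,k'}\rangle$. Averaging $\partial_tG$ over the window gives

$$
|\omega_k-\omega_{k'}|\,|\overline G|\le\frac{|G(t_0)|+|G(t_0+T)|}{T}+\overline{\|F_{q,k}\|\|\hat b_{q,k'}\|+\|\hat b_{q,k}\|\|F_{q,k'}\|}.
$$

Add the inequality $\zeta|q|\,|\overline G|\le\zeta|q|\,\overline{\|\hat b_{q,k}\|\|\hat b_{q,k'}\|}$, and divide by $\zeta|q|+|\omega_k-\omega_{k'}|$. Since $\max_j|\sin q_j|\ge|q|/2$, Eq. (A1) gives

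$$
\sup_k\int\frac{dk'}{\zeta|q|+|\omega_k-\omega_{k'}|}\le\frac C{|q|}\int_0^\infty\frac{\sqrt y\,dy}{(\zeta+y)^2}\le\frac C{|q|\sqrt\zeta}.
$$

Put $\mathsf b_q^2=\int\|\hat b_{q,k}\|^2dk$ and $\mathsf F_q^2=\int\|F_{q,k}\|^2dk$. The Schur test for this symmetric kernel yields

$$
\overline{\|\hat\varrho_q\|^2}\le C\iint|\overline G|\,dk\,dk'\le\frac C{|q|\sqrt\zeta}\left[\zeta|q|\,\overline{\mathsf b_q^2}+\overline{\mathsf b_q\mathsf F_q}+\frac{\mathsf b_q^2(t_0)+\mathsf b_q^2(t_0+T)}T\right].
$$

At every time, Parseval's identity gives

$$
\sum_q\mathsf b_q^2\le C,\qquad\sum_{q\ne0}\Big[\frac{\min(1,R|q|)}{|q|}\,\mathsf F_q\Big]^2\le C(R\gamma+\mu)^2.
$$

By the Cauchy–Schwarz inequality in $q$, the time average of Eq. (B4) is at most

$$
C\big[\mu^2+\sqrt\zeta+(R\gamma+\mu+R/T)/\sqrt\zeta\big]\le C\sqrt\zeta.\qquad∎
$$

## Appendix C: Wave packets and the proof of Theorem 1

Fix an integer $2\le w<\ell$. Define normalized wave packets by $\phi_{x,k}(x+y)=w^{-d/2}e^{ik\cdot y}$ for $y\in\{0,\dots,w-1\}^d$, and zero elsewhere. Let $\Pi_{x,k}=|\phi_{x,k}\rangle\langle\phi_{x,k}|$.

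For a one-particle operator $a$, write $Q[a]=\sum_{y,z,\sigma}a_{yz}c^\dagger_{y\sigma}c_{z\sigma}$. A singular value decomposition gives $\|Q[a]\|\le g\|a\|_1$. With $T_j$ the one-particle shift by $e_j$, take

$$
b_{x,k}=Q[\Pi_{x,k}],\qquad J_{j,x,k}=Q\big[i(T_j\Pi_{x,k}-\Pi_{x,k}T_j^\dagger)\big]. \tag{C1}
$$

*Transport.* We have $H_0=-\sum_jQ[T_j+T_j^\dagger]$ and $T_j\Pi_{x,k}=\Pi_{x+e_j,k}T_j$. Substitution shows that Eq. (B1) holds exactly, with $f_{x,k}=i[\Phi,b_{x,k}]$. The vector $(T_j-e^{-ik_j})\phi_{x,k}$ lives on two faces of a cube and has norm $\sqrt{2/w}$. So the first two bounds in Eq. (B2) hold with $\mu=Cw^{-1/2}$.

*Lifetime.* The operator $Y_y=[\Phi,c_{y\sigma}]$ has norm at most $2\lambda$. It is odd in the fermions and supported within distance $r$ of $y$. Hence $\{Y_y^\dagger,Y_z\}=0$ for $|y-z|>2r$. For a normalized $\phi$, let $Y=\sum_y\phi(y)^*Y_y$. The standard anticommutator bound for odd operators gives

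$$
\|Y\|^2\le\|\{Y^\dagger,Y\}\|\le8\lambda^2\sum_{|y-z|\le2r}|\phi(y)||\phi(z)|\le8(4r+1)^d\lambda^2. \tag{C2}
$$

Each flavor contributes to $b_{x,k}$ a product of one creation and one annihilation operator of unit norm. Therefore $\gamma=C\lambda$, independently of $w$.

*Densities.* The integrals $\int b_{x,k}\,dk$ and $\int\epsilon(k)b_{x,k}\,dk$ equal $w^{-d}$ times the particle number and the hopping energy inside the support of $\phi_{x,k}$. Sum them over $x\in A$. Outside a layer of thickness $w$ around the boundary of $A$, each site of $A$ receives weight $1$ and each bond weight $1-1/w$. All weights lie in $[0,1]$. So for $\alpha=1$ and $\alpha=\epsilon$, the operators $\varrho_A$ differ in norm from the two components of $\hat u_A$ by at most

$$
\eta=C(w/\ell+1/w+\lambda). \tag{C3}
$$

Choose $w=\lceil\sqrt\ell\rceil$. Then $\mu\le C\sqrt\delta$ and $\eta\le C\delta$. Lemma 3 gives $\overline{\mathcal D}\le C(\sqrt\zeta+\eta^2)\le C\theta^{1/2}$, which is Eq. (8). Lemma 2 gives Eq. (7), and together with Jensen's inequality it gives Eq. (9). ∎

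## Appendix D: Proof of Theorem 2

We need two general bounds. First, $S_\ell$ is the von Neumann entropy of $\sum_ip_iP_i/V_i$, a state with the same $\langle N_A\rangle$ as $\rho$. Subadditivity over modes and concavity give

$$
S_\ell\le\sum_Ag|A|\,h_2\Big(\frac{\langle N_A\rangle}{g|A|}\Big). \tag{D1}
$$

Second, $s_M(g/2,0)=g\ln2$, since the minimizer is $\beta=0$. Equation (A3) for the whole system, with $M=\delta^{-1/3}$, shows that

$$
\big\langle|\hat u_\Lambda-(g/2,0)|^2\big\rangle\le C\delta^2\quad\Longrightarrow\quad S_{\rm th}\ge(g\ln2-C\delta^{1/6})L^d. \tag{D2}
$$

*Part (a).* Let $d_x^\dagger=c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$ and

$$
\Psi\propto\prod_x\big(1+(-1)^{x_1+\dots+x_d}z_x\,d_x^\dagger\big)|0\rangle,\qquad z_x=e^{\kappa\sin(2\pi x_1/L)}.
$$

On a bond $xy$, this state is a combination of the empty state, the full state, and the unit vector $v\propto(z_xd_x^\dagger-z_yd_y^\dagger)|0\rangle$. The hopping term $h$ of the bond annihilates the first two. Also

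$$
h\,d_x^\dagger|0\rangle=h\,d_y^\dagger|0\rangle=-\big(c^\dagger_{y\uparrow}c^\dagger_{x\downarrow}+c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}\big)|0\rangle.
$$

It follows that $hv\perp v$ and

$$
\|hv\|=\frac{\sqrt2\,|z_x-z_y|}{\sqrt{z_x^2+z_y^2}}\le\sqrt2\,\Big|\ln\frac{z_x}{z_y}\Big|\le\frac{9\kappa}L.
$$

Define $\Phi_{xy}=-h|v\rangle\langle v|-|v\rangle\langle v|h$. This term conserves particle number and has norm $\|hv\|$. It vanishes unless the bond points along $e_1$, so $\lambda\le18\kappa/L$. The sum $h+\Phi_{xy}$ annihilates all three vectors, and hence $H\Psi=0$.

The mean density is $1+m_x$, with $m_x=\tanh[\kappa\sin(2\pi x_1/L)]$. The total particle number has mean $L^d$ and variance at most $L^d$, so Eq. (D2) applies.

Let $m_A$ be the cell average of $m_x$. Equation (D1) and Pinsker's inequality give $S_\ell/L^d\le2\ln2-\operatorname{avg}_Am_A^2$. The cells contained in $0\le x_1<L/2$ cover $0\le x_1<L/3$, and on them $m_x\ge\frac34\kappa\sin(2\pi x_1/L)$. Thus

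$$
\operatorname{avg}_A|m_A|\ge\frac{3\kappa}4\Big(\frac3{4\pi}-\frac CL\Big)\ge\frac\kappa6,
$$

because $L\ge C_0^2$ is large. This proves Eq. (11).

*Part (b).* The initial vector $\chi$ has density $g/2$, and $\|H\chi\|\le CL^{d-1}+\lambda L^d$. So Eq. (D2) applies. Only terms crossing the two interfaces change the particle number of either half, and they do so at a rate at most $CL^{d-1}$. Equation (D1) and concavity within each half give Eq. (12). ∎

## Appendix E: Dressed wave packets and the proof of Theorem 3

Here $w$ is fixed, and $C_w$ denotes constants that may also depend on $w$. The plan is to correct the operators (C1) so that most of the effect of $UW$ moves from the source in Eq. (B1) into the current. Errors in the current enter Eq. (B3) without a factor of $R$.

All operators below have range at most $C_w$. Identities between their densities can be checked on the infinite chain. They then hold on the ring, because Eq. (14) forces $L\ge\theta_0^{-2}$.

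**1. Antisymmetric packets.** Put $m_{x,k}=\frac12(b_{x,k}-b_{x,\pi-k})$. Since $\sin(\pi-k)=\sin k$, these operators satisfy Eqs. (B1) and (B2) for $H_0$, with $\mu=Cw^{-1/2}$ and $\gamma=0$. Since $\epsilon(\pi-k)=-\epsilon(k)$, they give the same energy density as $b_{x,k}$.

Identify a function of momentum $p$ with the corresponding one-particle operator. Then $\sum_xb_{x,k}=Q[\mathcal F(p-k)]$, where $\mathcal F(p)=w^{-1}|\sum_{y=0}^{w-1}e^{ipy}|^2$ is even. Hence $\sum_xm_{x,k}=Q[a]$, where $a$ is a trigonometric polynomial of degree less than $w$ with

$$
a(\pi-p)=-a(p). \tag{E1}
$$

With $z=e^{ip}$, such polynomials are spanned by $z^n-(-z)^{-n}$ for $1\le n<w$. Equivalently, they are spanned by $\cos p\,\sin^np$ for $0\le n\le w-2$. Functions obeying Eq. (E1) are known as collision invariants of the kinetic equation of the Hubbard chain [20].

**2. Corrected charges for general $W$.** We look for a finite-range, translation-invariant $Q'$, linear in $a$, with

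$$
[H_0,Q']+[W,Q[a]]=0. \tag{E2}
$$

First-order corrections of this kind are familiar from weak integrability breaking [21].

In momentum space, $W$ is a sum of monomials $c_1^\dagger c_2^\dagger c_3c_4$ with $z_1z_2=z_3z_4\equiv P$. Finite range means that the kernel, for each choice of flavors, is a Laurent polynomial in the $z_i$. Commuting with $Q[a]$ multiplies the kernel by $a_1+a_2-a_3-a_4$, where $a_i=a(p_i)$. So Eq. (E2) holds if the kernel of $Q'$ is that of $W$ times

$$
\mathcal R=\frac{a_1+a_2-a_3-a_4}{\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4}.
$$

Let $y=z_1+z_2$ and $y'=z_3+z_4$. The denominator equals $-(1+P^{-1})(y-y')$. By Newton's identities, $z_1^n+z_2^n=\pi_n(y,P)$ for a polynomial $\pi_n$. For $a=z^n-(-z)^{-n}$ we obtain

$$
\mathcal R=-\frac{1-(-P)^{-n}}{1+P^{-1}}\cdot\frac{\pi_n(y,P)-\pi_n(y',P)}{y-y'}. \tag{E3}
$$

Both factors are Laurent polynomials, so $Q'$ has finite range.

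If the kernel of $W$ vanishes at $P=-1$, it is itself divisible by $1+P^{-1}$. The numerator of $\mathcal R$ is divisible by $y-y'$ for every $a=z^{\pm n}$. A finite-range $Q'$ then exists without the restriction (E1).

**3. Corrected charges for the XXZ chain.** Here we use a known fact [22]. Let $h_x$ be the hopping term on the bond $(x,x+1)$ plus $U(n_x-\frac12)(n_{x+1}-\frac12)$, and let $K=\sum_xx\,h_x$ be the boost operator. Then

$$
Q_2=\sum_xh_x,\qquad Q_{n+1}=i[K,Q_n]
$$

defines commuting, translation-invariant charges with finite-range densities. By the recursion, they conserve particle number and are polynomial in $U$. They commute with $H_0+UW$, which differs from $Q_2$ by a multiple of the particle number and a constant.

At $U=0$ the recursion gives $Q_n=Q[a^{(n)}]$, with $a^{(2)}=\epsilon$ and $a^{(n+1)}=-\epsilon\,\partial_pa^{(n)}$. So $a^{(n)}$ is $\cos p$ times a polynomial in $\sin p$ of degree exactly $n-2$. Every $a$ from step 1 is therefore a combination $\sum_{n=2}^w\tau_na^{(n)}$. For $U\neq0$, put $Q'=\sum_n\tau_n[Q_n(U)-Q_n(0)]/U$. Then

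$$
[H_0+UW,\ Q[a]+UQ']=0. \tag{E4}
$$

For $U=0$ no correction is needed.

**4. The kinetic equation.** In either case $Q'=\sum_xq_{x,k}$. The $q_{x,k}$ are translates of an even operator that is continuous in $k$, with range and norm at most $C_w$ for $|U|\le1$. Put $\tilde b_{x,k}=m_{x,k}+Uq_{x,k}$. Suppressing $k$,

$$
i[H,\tilde b_x]=i[H_0,m_x]+UO_x+f_x.
$$

For general $W$,

$$
O_x=i[W,m_x]+i[H_0,q_x],\qquad f_x=i[\Phi,\tilde b_x]+iU^2[W,q_x].
$$

For the XXZ chain we move the last term of $f_x$ into $UO_x$. In both cases $\|f_x\|\le C_w(\lambda+\Gamma)$, and $\sum_xO_x=0$ by Eq. (E2) or (E4).

Expand $O_0$ in Majorana monomials. Since $\sum_xO_x=0$, the coefficients in each class of translates sum to zero. So $O_0$ is a combination of differences of translates, and these telescope. Thus $O_x=I_{x-1}-I_x$ with $\|I_x\|\le C_w$.

Adding $UI_x$ to the free current, we see that $\tilde b$ satisfies the hypotheses of Lemma 3 once $C_w|U|\le1$, with

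$$
\mu=Cw^{-1/2}+C_w|U|,\qquad\gamma=C_w(\lambda+\Gamma).
$$

The error (C3) in the energy density grows by at most $C_w|U|$. Under Eq. (14), the energy component of the inhomogeneity therefore obeys

$$
\overline{\mathcal D}\le C\big(w^{-1/2}+C_w\theta_0\big)^{1/2}.
$$

Choose first $w$ large and then $\theta_0$ small. The energy-only version of Lemma 2, applied with the interaction $UW+\Phi$, gives Eq. (15).

If the kernel of $W$ vanishes at total momentum $\pi$, the same argument runs with $b_{x,k}$ in place of $m_{x,k}$. It then controls both components of $\mathcal D$, and Lemma 2 gives the statement for $S$. ∎
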